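\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{pf}{\noindent\textit{Proof.}\ }{\hfill$\square$\medskip}

\begin{document}
\title{Lyapunov exponents of charged AdS black holes in quintessence: global ordering of the phases and the limits of the critical exponent $1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the jump $\Delta\lambda$ of the Lyapunov exponent of unstable circular geodesics across the small/large transition of charged AdS black holes in quintessence. Earlier work found its sign numerically, and derived the critical exponent $1/2$ by assuming that the orbit survives at the critical point and responds linearly to the horizon radius. We settle both questions analytically in every dimension $D\geq4$, for the whole quintessence range of the state parameter, and for photons and massive particles of any angular momentum. Along the entire coexistence line, if the large black hole has an unstable circular orbit, then the small one has exactly one, with a strictly larger exponent. Near the critical point exactly three behaviors occur. Below a sharp threshold in the quintessence strength, the photon jump has critical exponent $1/2$, with an explicit positive amplitude. At the threshold the exponent is $1/8$. Above it neither phase has a circular orbit, although the thermodynamic transition persists. For $D=4$ and $\omega=-2/3$ the threshold is $b_*=\frac43(\sqrt6-\sqrt3)$. Massive particles have a similar threshold in angular momentum, even without quintessence. For general matter, the dominant energy condition fixes neither the sign of the jump nor the exponent $1/2$.
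\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A black hole carries an entropy proportional to its area and radiates at a temperature set by its surface gravity \cite{Bekenstein,Hawking}. In anti-de Sitter (AdS) space it can be in stable equilibrium with this radiation, and it can undergo phase transitions \cite{HawkingPage}. At fixed charge, the Reissner-Nordstr\"om-AdS (RN-AdS) black hole has a first-order transition between a small and a large phase, which ends at a critical point of van der Waals type \cite{Chamblin,Kubiznak}.

A common way to include dark energy in this setting is to surround the black hole with Kiselev's anisotropic fluid \cite{Kiselev}, customarily called quintessence. The solution extends to higher dimensions \cite{Chen,Chabab}. The resulting RN-qAdS black hole keeps the small/large transition and its mean-field thermodynamic exponents \cite{Li}.

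The transition also affects particle orbits. The photon sphere radius jumps across it \cite{WeiLiu}, and You and Yang traced the jump of circular orbit radii to the latent heat \cite{You}. Guo, Lu, Mu and Wang proposed the jump $\Delta\lambda$ of the Lyapunov exponent of unstable circular orbits as an order parameter, and found the critical exponent $1/2$ for RN-AdS \cite{Guo22}. The same value has been reported in many other models, for example in Refs.~\cite{Yang,Lyu,Shukla24,Regular}. Guo, Yang, Liang and Tao obtained it for four-dimensional RN-qAdS black holes \cite{Guo25}. Their numerical study at $\omega=-1/2$ also showed that quintessence can remove the photon sphere.

The existing derivations expand $\lambda$ to first order in the horizon radius, so that $\Delta\lambda$ inherits the square-root scaling of the horizon gap \cite{Shukla26}. The most complete treatment known to us is that of Luo, Yang and Chen for spinning particles in four-dimensional RN-AdS \cite{Luo}. It states the two necessary assumptions: the orbit must continue smoothly to the critical background, and $\partial\lambda/\partial r_+$ must not vanish there. These assumptions, the sign of the jump, and the domains where one or both phases have an orbit are examined numerically in that work. Away from the critical point a jump in the orbit radius does not by itself imply a jump in $\lambda$, since $\lambda$ is not monotonic on the small branch \cite{Guo22}.

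In this paper we answer these questions for geodesics of RN-qAdS black holes in all dimensions. Theorem~\ref{th:order} orders the exponents of the two phases along the whole coexistence line. Theorem~\ref{th:crit} shows that $\partial\lambda/\partial r_+$ never vanishes on an unstable orbit of the critical black hole, and lists all possible critical behaviors. Theorem~\ref{th:threshold} determines which one occurs. In particular, the exponent $1/2$ of Ref.~\cite{Guo25} holds on only part of the critical curve. The main tool is an identity that relates the monotonicity of $\lambda$ to the convexity of $T^2$ as a function of $r_+^2$.

The paper is organized as follows. Section~\ref{sec:thermo} describes the phase structure and parametrizes the critical curve. Section~\ref{sec:lyap} treats null and timelike geodesics and proves the ordering. Section~\ref{sec:crit} derives the critical exponents and the thresholds, and Section~\ref{sec:concl} concludes.

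\section{Thermodynamics of RN-qAdS black holes}
\label{sec:thermo}

Let $D=N+2\geq4$ and set the AdS radius to one. The metric is \cite{Kiselev,Chen,Chabab}
\begin{align}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_N^2,\qquad
f=1-\frac{\mu}{r^{N-1}}+\frac{Q^2}{r^{2N-2}}+r^2-b\,r^{2-2p},
\end{align}
where $Q>0$, $b\geq0$ and $p=(N+1)(1+\omega)/2$. The parameter $\mu$ is proportional to the mass. Throughout we take the quintessence range
\begin{align}
0<p<1,\qquad\text{that is,}\qquad -1<\omega<-\frac{N-1}{N+1}.
\end{align}
For $N=2$ this is the model of Ref.~\cite{Guo25}, with $\mu=2M$.

Write $f=[m(r)-\mu]/r^{N-1}$, so that the horizon satisfies $\mu=m(r_+)$, and define
\begin{align}
\tau(r)=\frac{m'(r)}{r^{N-1}},\qquad h=\frac{\tau}{r},\qquad x=\frac1{r^2}.
\end{align}
Primes denote $r$ derivatives and subscripts $x$ denote $x$ derivatives. The Hawking temperature is $T=\tau(r_+)/4\pi$, and the entropy is proportional to $r_+^N$. With $q=(N-1)Q^2$ and $\beta=(N+1-2p)b$,
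\begin{align}
h&=N+1+(N-1)x-\beta x^p-qx^N,\label{eq:h}\\
\tau'&=h-2xh_x=N+1+(2p-1)\beta x^p-(N-1)x+(2N-1)qx^N.\label{eq:tp}
\end{align}
The function $h_x$ is concave in $x$, because
\begin{align}
h_{xxx}=-p(1-p)(2-p)\beta x^{p-3}-N(N-1)(N-2)qx^{N-3}\leq0.\label{eq:h3}
\end{align}

We use Descartes' rule of signs for real exponents \cite{Laguerre}. A nonzero finite sum $\sum_jc_jx^{\alpha_j}$ with increasing real $\alpha_j$ has at most as many positive zeros, counted with multiplicity, as the sequence $c_j$ has sign changes. Thus $\tau'$ has at most two zeros.

Solving $\tau'=0$ for $q$ gives a function of $x$ that is negative for small $x$ and tends to zero from above for large $x$. It therefore has a positive maximum $q_c(b)$. For $q>q_c$ the temperature is monotonic. For $q<q_c$ it has one maximum at $r_1$ and one minimum at $r_2>r_1$, which separate the small, intermediate and large branches. At $q=q_c$ these radii merge, and we set $r_1=r_2=r_c$.

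Small and large black holes of radii $r_s<r_l$ coexist at $T_p=\tau_p/4\pi>0$ when their temperatures and free energies agree:
\begin{align}
\tau(r_s)=\tau(r_l)=\tau_p,\qquad \int_{r_s}^{r_l}r^{N-1}(\tau-\tau_p)\,dr=0.\label{eq:maxwell}
\end{align}
The same integral taken from $r_s$ to any $r>r_s$ is nonnegative. Hence $m(r)>m(r_s)$ for $r>r_s$, and both radii are event horizons.

The critical conditions $\tau'=\tau''=0$ are linear in $r_c^2$, $\hat\beta=\beta r_c^{2-2p}$ and $\hat q=q_cr_c^{2-2N}$. Their solutions form a line, which we parametrize by $\xi$:
\begin{align}
\hat\beta&=\frac{(N-1)^2\,\xi}{p(N-p)},\qquad
\hat q=\frac{N-1}{N(2N-1)}\left[1-\frac{(2p-1)(N-1)}{N-p}\,\xi\right],\nonumber\\
r_c^2&=\frac{(N-1)^2}{N(N+1)}\left[1-\frac{2p-1}{p}\,\xi\right].\label{eq:line}
\end{align}
Substitution gives
\begin{align}
r_c\tau_c=\frac{4(N-1)^2}{2N-1}(1-\xi),\qquad r_c^4\tau_c'''=4(N-1)^2\,[1-(2p-1)\xi].\label{eq:tc}
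\end{align}
For $0\leq\xi\leq1$ the quantities $\hat q$, $r_c^2$ and $\tau_c'''$ are positive. Also $b\propto\xi r_c^{2p-2}$, so for $0<\xi\leq1$
\begin{align}
\frac{d\ln b}{d\xi}=\frac{p\,[1-(2p-1)\xi]}{\xi\,[p-(2p-1)\xi]}>0.
\end{align}
The critical points of positive temperature are therefore labelled by $0\leq\xi<1$, or equivalently by $0\leq b<b_0$, where $b_0$ is the value at $\xi=1$.

\section{Lyapunov exponents of RN-qAdS black holes}
\label{sec:lyap}

Equatorial geodesics obey $\dot r^2=E^2-V$. Up to a constant factor, $V=f(1+z)/r^2$. Here $z=r^2/L^2$ for a massive particle of specific angular momentum $L$, and $z=0$ for a photon, which we label by $L=\infty$. The Lyapunov exponent of a circular orbit with respect to $t$ is \cite{Cardoso}
\begin{align}
\lambda^2=-\frac{f^2V''}{2V}.\label{eq:cardoso}
\end{align}
As in earlier work, different black holes are compared at the same $L$.

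Define
\begin{align}
u=\frac1{1+z},\quad v=\frac1{1+\frac{N-1}{N+1}z},\quad a=N-1+2u=(N+1)\frac uv,\quad \chi=1+v-2u.
\end{align}
Then $0<u\leq v\leq1$, $a\leq N+1$ and $\chi\geq0$, and
\begin{align}
xu_x=u(1-u),\qquad xv_x=v(1-v),\qquad xa_x=(v-u)a.\label{eq:uv}
\end{align}
We have $V=w\,(m-\mu)$ with $w=(1+z)r^{-N-1}$ and $rw'=-aw$. It follows that
\begin{align}
V'=\frac{aw}{r}\,(\mu-\Psi),\qquad \Psi=m-\frac{r^N\tau}{a},\qquad \Psi'=\frac{2r^N}{a}\,(xh_x-\chi h).\label{eq:Psi}
\end{align}
Circular orbits are the solutions $R>r_+$ of $\Psi(R)=\mu$. At such an orbit $f=R\tau/a$, so $\tau(R)>0$, and $V''=-aw\Psi'/R$. Equation~\eqref{eq:cardoso} becomes $\lambda^2=Y(R)$, where
\begin{align}
Y=\frac{\tau\Psi'}{2r^{N-1}}=\frac{h\,(xh_x-\chi h)}{ax}=G\tau^2-\frac{r\tau\tau'}{2a},\qquad G=\frac{\frac12-\chi}{a}.\label{eq:Y}
\end{align}
An orbit is unstable if $Y>0$ and marginal if $Y=0$. Neither $\Psi$ nor $Y$ contains $\mu$, so one pair of functions describes all the black hole branches.

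\subsection{Lyapunov exponents and thermodynamics for null geodesics}

For photons $u=v=1$ and $\chi=0$, and Eq.~\eqref{eq:Y} reads
\begin{align}
\lambda^2=\frac{1}{2(N+1)}\left[\tau^2-r^2\frac{d\tau^2}{d(r^2)}\right]_{r=R}.
\end{align}
Up to a constant factor, $\lambda^2$ is the Legendre transform of $T^2$ with respect to $r_+^2$, evaluated at the photon sphere. Differentiating gives
\begin{align}
Y_x=\frac{K}{N+1},\qquad K=h_x^2+hh_{xx}=\frac{r^6}{2}\frac{d^2\tau^2}{d(r^2)^2}.\label{eq:K}
\end{align}
The exponent thus decreases outward where $T^2$ is strictly convex in $r_+^2$. At the critical point $K(r_c)=0$, so the sign of $K$ at the photon sphere needs an argument.

\begin{lemma}\label{l:K}
Let $q\leq q_c$ and $\tau(r_2)>0$. At any radius $r>r_2$ where $h_x\geq0$, one has $K>0$.
\end{lemma}
\begin{pf}
Let $x_0<x_2=r_2^{-2}$ be the point in question. On $[x_0,x_2]$ we have $h>0$. At $x_2$ the condition $\tau'=0$ gives $h_x=h/2x_2>0$ and $K=r_2^4\tau\tau''/4\geq0$. By concavity, $h_x>0$ on $(x_0,x_2]$.

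If $h_x(x_0)=0$, concavity gives $h_{xx}(x_0)>0$, so $K(x_0)>0$. Otherwise, at any zero of $K$ in $[x_0,x_2]$ we have $h_{xx}=-h_x^2/h<0$, and Eq.~\eqref{eq:h3} gives
\begin{align}
K_x=3h_xh_{xx}+hh_{xxx}<0.
\end{align}
Then $K(x_0)\leq0$ would force $K(x_2)<0$, a contradiction.
\end{pf}

This controls the outer region. For the small black hole we must also exclude orbits too close to the horizon. The next lemma does so for photons, and hence for every $L$.

\begin{lemma}\label{l:inner}
Suppose that $\tau$ takes a value $\tau_0>0$ at three radii $r_s<r_i<r_l$, and let $\mu_s=m(r_s)$. Then $r_1^N<(N+1)r_s^N$, and $\Psi<\mu_s$ on $[r_s,r_1]$ for every $L\in(0,\infty]$.
\end{lemma}
\begin{pf}
Let $x_i<x_1<x_s$ correspond to $r_i>r_1>r_s$, and put
\begin{align}
H=h-\tau_0x^{1/2}=x^{1/2}(\tau-\tau_0),\qquad H_0=x\,(x_s^{N-1}-x^{N-1}).
\end{align}
Both functions are positive on $(x_i,x_s)$. Suppose that $H/H_0$ is stationary at a point of this interval, with value $\gamma>0$. Then $H-\gamma H_0$ has a double zero there and a zero at $x_s$. It has another zero in $(0,x_i)$, since it is positive near $0$ and negative at $x_i$. However,
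\begin{align}
H-\gamma H_0=N+1-\tau_0x^{1/2}-\beta x^p+c\,x+\tilde c\,x^N
\end{align}
has at most three sign changes, whatever the constants $c$ and $\tilde c$ are. This contradicts Descartes' rule. As $H/H_0$ vanishes at $x_i$, its derivative is positive on $(x_i,x_s)$.

Now $\tau-\tau_0=(H/H_0)\,x^{-1/2}H_0$ is stationary at $x_1$. Hence $x^{-1/2}H_0$ has negative derivative there, which means $(r_1/r_s)^{2N-2}<2N-1$. Since $N/(2N-2)\leq1$, Bernoulli's inequality gives
\begin{align}
(r_1/r_s)^N<\left[1+(2N-2)\right]^{N/(2N-2)}\leq N+1.
\end{align}
Finally, $\tau$ is positive and increasing on $[r_s,r_1]$, so on this interval
\begin{align}
m(r)-\mu_s\leq\frac{r^N-r_s^N}{N}\,\tau(r)<\frac{r^N\tau(r)}{N+1}\leq\frac{r^N\tau(r)}{a}.
\end{align}
This is the inequality $\Psi<\mu_s$.
\end{pf}

\subsection{Lyapunov exponents and thermodynamics for timelike geodesics}

We now allow any $L\in(0,\infty]$. Equation~\eqref{eq:uv} gives $x\chi_x-\chi=2u^2-v^2-1$. Differentiating the second form of $Y$ in Eq.~\eqref{eq:Y}, we find $Y_x=\mathcal K/a$ with
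\begin{align}
\mathcal K=K-(2\chi+v-u)\frac{hh_x}{x}+\left[(v-u)\chi+1+v^2-2u^2\right]\frac{h^2}{x^2}.
\end{align}
Substituting $xh_x=(h-\tau')/2$ in the second term gives
\begin{align}
\mathcal K&=K+\tfrac12(2+3v-5u)\,r^3\tau\tau'+W\,r^2\tau^2,\label{eq:KK}\\
W&=v(1-v)+3(v-u)\left(v-\tfrac12\right).
\end{align}
The same differentiation shows that
\begin{align}
xG_x=W/a.\label{eq:G}
\end{align}
Note that $2+3v-5u\geq0$, and that $W\geq0$ whenever $v\geq1/2$. The latter holds if $G\geq0$, since then $v\geq2u-v\geq1/2$. For photons $\mathcal K=K$.

\begin{lemma}\label{l:outer}
Let $q\leq q_c$ and $\tau(r_2)>0$. At any radius $r>r_2$ where $Y\geq0$, one has $\mathcal K>0$ and $Y'<0$. Consequently one of the following holds:

(a) $Y<0$ on $(r_2,\infty)$;

(b) there is $R_*\in(r_2,\infty]$ such that $Y$ is positive and strictly decreasing on $[r_2,R_*)$ and negative beyond $R_*$.
\end{lemma}
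\begin{pf}
For $r>r_2$ we have $\tau>0$ and $\tau'>0$. By Eq.~\eqref{eq:Y}, $Y\geq0$ implies both $G>0$ and $xh_x\geq\chi h\geq0$. Lemma~\ref{l:K} gives $K>0$, and the other two terms of Eq.~\eqref{eq:KK} are nonnegative. So $Y'<0$. Starting from such a radius and moving inward, $Y$ keeps increasing until $r_2$. This gives the two alternatives.
\end{pf}

We can now compare the phases.

\begin{theorem}\label{th:order}
Let $D\geq4$, $0<p<1$, $b\geq0$, $Q>0$ and $L\in(0,\infty]$. Suppose that a temperature $T>0$ is attained at three radii $r_s<r_i<r_l$, and that the large black hole has an unstable circular geodesic with angular momentum $L$. Then each of the three black holes has exactly one such geodesic, and
\begin{align}
R_s<R_i<R_l,\qquad \lambda_s>\lambda_l,\qquad\lambda_i>\lambda_l.
\end{align}
Along the large branch, $\lambda$ strictly decreases with $T$ as long as the orbit exists.
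\end{theorem}
\begin{pf}
We first show that $\tau(r_2)>0$. At $r_1$ we have $h_x=h/2x>0$. At the unstable orbit $R_l>r_2$ we have $xh_x>\chi h\geq0$. By concavity $h_x>0$ at $r_2$, and so $h=2xh_x>0$ there. Thus $\tau>0$ on $[r_s,\infty)$. All three radii are event horizons, and $\mu_s<\mu_i<\mu_l$.

Since $Y(R_l)>0$, alternative (b) of Lemma~\ref{l:outer} holds, and $Y(r_2)>Y(R_l)>0$. As $Y(r_2)=G(r_2)\tau(r_2)^2$, we get $G(r_2)>0$. Then $v\geq1/2$ at $r_2$, and hence at all smaller radii. Equation~\eqref{eq:G} gives $G(r)\geq G(r_2)$ for $r\leq r_2$. On $[r_1,r_2)$ we have $\tau'\leq0$ and $\tau>\tau(r_2)$, so
\begin{align}
Y(r)\geq G(r)\tau(r)^2>G(r_2)\tau(r_2)^2=Y(r_2).
\end{align}
We conclude that
\begin{align}
Y(r)>Y(R_l)>0\qquad\text{for all } r_1\leq r<R_l.\label{eq:key}
\end{align}

It follows that $\Psi$ strictly increases on $[r_1,R_*)$ and decreases beyond $R_*$. By Lemma~\ref{l:inner}, the small black hole has no orbit in $(r_s,r_1]$, and
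\begin{align}
\Psi(r_1)<\mu_s<\mu_i<\mu_l=\Psi(R_l).
\end{align}
Each of the three masses is therefore attained exactly once on the increasing part of $\Psi$, at radii $r_1<R_s<R_i<R_l$. These lie outside the respective horizons because $m>\Psi$. The inequalities for $\lambda$ follow from Eq.~\eqref{eq:key}. On the large branch $\mu$, and hence $R_l$, increases with $T$, so the last statement follows from Lemma~\ref{l:outer}.
\end{pf}

Assign to each black hole the exponent of its innermost unstable circular orbit, and set $\lambda=0$ if there is none. On the coexistence line define
\begin{align}
\Delta\lambda=\lambda_s-\lambda_l,
\end{align}
with the sign convention of Ref.~\cite{Guo22}, which is opposite to that of Ref.~\cite{Guo25}. Theorem~\ref{th:order} shows that \emph{$\Delta\lambda\geq0$ on the entire coexistence line, with equality only if neither phase has an unstable circular orbit.}

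\section{The critical exponents of RN-qAdS black holes}
\label{sec:crit}

\subsection{The three critical behaviors}

Fix $b<b_0$ and $L$, let $q$ approach $q_c$ from below, and put $\epsilon=T_p/T_c-1$. We first need the coexisting radii. The expansion of $T$ to second order used in Ref.~\cite{Guo25} cannot supply them, because $\tau''$ vanishes at the critical point. We use the standard mean-field argument based on the equal-area rule \cite{Kubiznak,Luo}.

Let $\sigma=r^N$ and $\sigma_{l,s}=\bar\sigma\pm\Delta$. After division by powers of $\Delta$, the conditions \eqref{eq:maxwell} become
\begin{align}
\tau_\sigma+\tfrac16\tau_{\sigma\sigma\sigma}\Delta^2+O(\Delta^4)=0,\qquad \tau_{\sigma\sigma}+O(\Delta^2)=0,
\end{align}
with the derivatives taken at $\bar\sigma$. The left sides are analytic in $(\bar\sigma,\Delta^2,q)$. Their Jacobian in $(\bar\sigma,\Delta^2)$ is nonzero at the critical point, since $\tau_c'''>0$. Hence $\bar\sigma$, $\Delta^2$ and $\tau_p$ are analytic in $q$. Using $\partial_q\tau=-r^{1-2N}$, we obtain to leading order
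\begin{align}
\tau_c\,\epsilon\simeq r_c^{1-2N}(q_c-q),\qquad (r_{l,s}-r_c)^2\simeq\frac{6(2N-1)(q_c-q)}{r_c^{2N}\tau_c'''}.
\end{align}
With Eq.~\eqref{eq:tc} this gives
\begin{align}
r_{l,s}=r_c\left[1\pm\eta\sqrt\epsilon+O(\epsilon)\right],\qquad \eta^2=\frac{6(1-\xi)}{1-(2p-1)\xi}.
\end{align}
The difference of the masses is odd in $\Delta$ and their mean is even, so
\begin{align}
\mu_l-\mu_s=2\eta r_c^N\tau_c\sqrt\epsilon+O(\epsilon^{3/2}),\qquad \tfrac12(\mu_l+\mu_s)=\mu_c+O(\epsilon).\label{eq:mu}
\end{align}

Next we need the response of the orbit to the mass. Along a family of unstable orbits at fixed $q$, $d\lambda^2/d\mu=Y'/\Psi'$. Here $Y'=-2\mathcal K/(ar^3)$ and $\Psi'=2r^{N-2}Y/h$, so
\begin{align}
\frac{\partial\lambda^4}{\partial\mu}=-\frac{2h\mathcal K}{a\,r^{N+1}}\bigg|_{r=R}.\label{eq:l4}
\end{align}
The right side stays finite and nonzero when the orbit becomes marginal. For the critical black hole define
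\begin{align}
\mu_*=\sup_{r\geq r_c}\Psi(r),\qquad \Gamma=\eta\,r_c^N\tau_c\,\frac{2h\mathcal K}{a\,r^{N+1}}\bigg|_{r=R},\label{eq:Gamma}
\end{align}
where $R$ is its unstable or marginal orbit, if there is one. Lemma~\ref{l:outer} gives $\Gamma>0$.

\begin{theorem}\label{th:crit}
Let $D\geq4$, $0<p<1$, $0\leq b<b_0$ and $L\in(0,\infty]$. For small $\epsilon>0$ the following holds.

(i) If $\mu_c<\mu_*$, the critical black hole and each coexisting phase have exactly one unstable circular orbit. With $\lambda_c>0$ the critical value of $\lambda$,
\begin{align}
\Delta\lambda=\frac{\Gamma}{2\lambda_c^3}\,\epsilon^{1/2}+O(\epsilon^{3/2}).\label{eq:half}
\end{align}

(ii) If $\mu_c=\mu_*$, the critical black hole has a marginal orbit. The small phase has exactly one unstable circular orbit, the large phase has none, and
\begin{align}
\Delta\lambda=\Gamma^{1/4}\epsilon^{1/8}\left[1+O(\epsilon^{1/4})\right].
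\end{align}

(iii) If $\mu_c>\mu_*$, neither phase has a circular orbit with this $L$, and $\Delta\lambda=0$.
\end{theorem}
\begin{pf}
By Eq.~\eqref{eq:Psi}, $\Psi\to-\infty$ as $r\to\infty$, uniformly for $q$ near $q_c$. The only exception is $b=0$, $L=\infty$, where $\Psi\to+\infty$ and we are in case (i). In case (iii) the strict inequality $\Psi<\mu$ on the whole exterior therefore survives small changes of $q$ and $r_+$. This proves (iii).

In the other cases $\Psi(r_c)<\mu_c\leq\mu_*$, so $\Psi'>0$ somewhere beyond $r_c$. Alternative (b) of Lemma~\ref{l:outer} holds, and $Y(r_c)>0$. For $q$ near $q_c$, $Y$ remains positive on a fixed neighborhood of $r_c$, which contains $r_s$, $r_2$ and $r_l$. Applying Lemma~\ref{l:outer} again, $\Psi$ increases from $r_s$ to at most one maximum and then decreases. Also $\Psi<\mu$ at the horizon. A black hole near the critical one thus has exactly one unstable orbit if its mass is below the supremum of $\Psi$, and none otherwise.

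In case (i), $R$ is a simple root of $\Psi=\mu_c$, so $\lambda$ is smooth in $(\mu,q)$ near the critical point. Expanding about the mean mass and using Eq.~\eqref{eq:mu},
\begin{align}
\Delta\lambda=-(\mu_l-\mu_s)\,(\partial_\mu\lambda)_c+O(\epsilon^{3/2}).\label{eq:lin}
\end{align}
Equations~\eqref{eq:mu} and \eqref{eq:l4} now give Eq.~\eqref{eq:half}.

In case (ii), $R=R_*$. Since $Y'(R_*)<0$, the maximum of $\Psi$ is nondegenerate, and its position and height change by $O(\epsilon)$. By Eq.~\eqref{eq:mu}, $\mu_l$ lies above the maximum and $\mu_s$ lies below it, each by $\eta r_c^N\tau_c\sqrt\epsilon+O(\epsilon)$. So only the small phase has an unstable orbit, at a distance $O(\epsilon^{1/4})$ from $R_*$. Integrating Eq.~\eqref{eq:l4} from the maximum, where $\lambda=0$, down to $\mu_s$ gives $\lambda_s^4=\Gamma\sqrt\epsilon\,[1+O(\epsilon^{1/4})]$.
\end{pf}

Equation~\eqref{eq:half} can be compared with published values for four-dimensional RN-AdS. For $L=45Q$, substitution gives $R\approx1.834\,r_c$, $r_c\lambda_c\approx0.4745$ and $\mathcal K\approx0.6846$, and hence $Q\Delta\lambda\approx0.2098\sqrt{3\epsilon}$. The reduced temperature at fixed charge used in Ref.~\cite{Luo} equals $3\epsilon$ to leading order, so this reproduces the spinless amplitude $0.2098$ found there. For photons, $R=(1+\sqrt{2/3})\,r_c$ and $\Delta\lambda/\lambda_c\approx1.401\sqrt\epsilon$. This is twice the coefficient $0.700$ printed in Ref.~\cite{Guo22}.

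\subsection{The thresholds}

It remains to decide which case occurs. For photons at the critical point, put $y=r/r_c$ and $\Phi_\xi(y)=(N+1)(\mu_c-\Psi)/r_c^{N-1}$. By Eq.~\eqref{eq:Psi},
\begin{align}
\Phi_\xi(y)={}&r_c\tau_c-2\int_1^y\tilde y^{N-2}h_x\,d\tilde y\nonumber\\
={}&\frac{4(N-1)^2(1-\xi)}{2N-1}-2(y^{N-1}-1)+\frac{2N\hat q}{N-1}(1-y^{1-N})\nonumber\\
&+\frac{2p\hat\beta}{N+1-2p}(y^{N+1-2p}-1).\label{eq:Phi}
\end{align}
By Eq.~\eqref{eq:line} this is affine in $\xi$, so $\Phi_\xi=(1-\xi)\Phi_0+\xi\Phi_1$. Define
\begin{align}
Z=\max_{y>1}\frac{-\Phi_0(y)}{\Phi_1(y)},\qquad \xi_*=\frac{Z}{1+Z},
\end{align}
and let $b_*$ be the value of $b$ at $\xi=\xi_*$.

\begin{theorem}\label{th:threshold}
For every $D\geq4$ and $0<p<1$, the threshold is well defined and $0<b_*<b_0$.

For photons, cases (i), (ii) and (iii) of Theorem~\ref{th:crit} occur for $b<b_*$, $b=b_*$ and $b_*<b<b_0$, respectively.

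For massive particles and $b<b_*$, there is a unique $L_*\in(r_c,\infty)$ such that they occur for $L>L_*$, $L=L_*$ and $L<L_*$, respectively. For $b_*\leq b<b_0$, every finite $L$ is in case (iii).
\end{theorem}
\begin{pf}
At $\xi=1$ we have $\tau=\tau'=\tau''=0$ at $r_c$, and so $h_x=h_{xx}=0$ there. Since $h_{xxx}<0$, it follows that $h_x<0$ for $r>r_c$. Thus $\Phi_1(1)=0$ and $\Phi_1>0$ for $y>1$.

As $\Phi_0(1)>0$, the ratio $-\Phi_0/\Phi_1$ tends to $-\infty$ as $y\to1$. For large $y$, $\Phi_0\simeq-2y^{N-1}$, while $\Phi_1$ grows like $y^{N+1-2p}$. The ratio then tends to zero from above. Its maximum $Z$ is therefore attained and positive, and $0<\xi_*<1$. From
\begin{align}
\Phi_\xi=(1-\xi)\,\Phi_1\left[\frac{\xi}{1-\xi}+\frac{\Phi_0}{\Phi_1}\right]
\end{align}
and $\Phi_\xi(1)>0$, the infimum of $\Phi_\xi$ over $y\geq1$ is negative, zero or positive according as $\xi<\xi_*$, $\xi=\xi_*$ or $\xi>\xi_*$. Since $b$ increases with $\xi$, this proves the statement for photons.

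For massive particles, $\tau>0$ on $[r_c,\infty)$ and $a$ strictly increases with $L$ toward $N+1$. So $\Psi$ strictly increases with $L$ toward its photon value. For finite $L$ the supremum $\mu_*(L)$ is attained in a bounded interval, locally uniformly in $L$. Hence $\mu_*(L)$ is continuous and strictly increasing, and it tends to the photon value as $L\to\infty$. For $L\leq r_c$ and $r\geq r_c$ we have $u\leq1/2$, so $\chi\geq1/2$ and $Y\leq0$. In that range $\mu_*(L)=\Psi(r_c)<\mu_c$. The remaining statements follow.
\end{pf}

Taking $b=0$ shows that the exponent $1/8$ occurs already for RN-AdS, for massive particles with $L=L_*$.

For $D=4$ and $\omega=-2/3$ the photon threshold has a closed form. Here $p=1/2$, $r_c=1/\sqrt6$, $Q_c=1/6$ and $b=2\sqrt6\,\xi/3$, and
\begin{align}
\tfrac32\,y\,\Phi_\xi=\xi y^3-3y^2+3(2-\xi)y-1.
\end{align}
At $\xi=2-\sqrt2$ the right side equals $\xi\,(y-1-\sqrt2)^2(y-1+1/\sqrt2)$. This is nonnegative for $y\geq1$ and has a double zero. Therefore
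\begin{align}
\xi_*=2-\sqrt2,\qquad b_*=\frac43\left(\sqrt6-\sqrt3\right),\qquad b_0=\frac{2\sqrt6}{3}.
\end{align}
At the marginal orbit $R=(1+\sqrt2)r_c$ one finds $r_c^2h=2(\sqrt2-1)^2$ and $K=2(\sqrt2-1)$. Equation~\eqref{eq:Gamma} then gives, at $b=b_*$,
\begin{align}
\Delta\lambda\simeq\left[128\sqrt6\,(\sqrt2-1)^{15/2}\right]^{1/4}\epsilon^{1/8}.
\end{align}

For $D=4$ and $\omega=-1/2$, Eq.~\eqref{eq:Phi} gives $\Phi_{3/4}(5/2)=\sqrt{10}-239/75<0$, so $\xi_*>3/4$. The critical point at $Q=0.1$ studied in Ref.~\cite{Guo25} has $\xi=\frac32(1-6r_c^2)\approx0.735$. It lies in case (i) for photons, in agreement with the exponent reported there. That exponent does not extend to the part $\xi_*\leq\xi<1$ of the same critical curve.

\subsection{The role of the matter distribution}

The positivity of $\Gamma$ relied on Eq.~\eqref{eq:h3}. It does not follow from the dominant energy condition.

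\begin{proposition}
Let $0<b<b_*$. The quintessence fluid can be smoothly modified in an arbitrarily thin shell, preserving the dominant energy condition and the coexistence line near the critical point, so that for photons $\Delta\lambda<0$ for all small $\epsilon>0$. Another such modification gives $\Delta\lambda=O(\epsilon^{3/2})$ with $\lambda_c>0$.
\end{proposition}
\begin{pf}
Let $R$ be the photon sphere of the critical black hole. Choose a smooth function $\zeta$ supported in $(-1,1)$, with $\zeta(y)=y^3/6$ near $0$. Add to $m$ the term
\begin{align}
\delta m=\kappa\,d^3\,\zeta\!\left(\frac{r-R}{d}\right),
\end{align}
with $\kappa$ fixed and $d$ small. By the Einstein equations, the fluid then has
\begin{align}
\rho=\frac{N}{16\pi}\left(\beta x^p-\frac{\delta m'}{r^N}\right),\qquad P_r=-\rho,\qquad P_t=-\rho-\frac{r\rho'}{N}.
\end{align}
Before the modification, $\rho>0$ and $|P_t|=(1-2p/N)\rho<\rho$. Since $\delta m$ and its first two derivatives are $O(d)$, the dominant energy condition persists. So do the inequalities $\tau'>0$ and $h_x>0$ in the shell, for $q$ near $q_c$. The function $m$ is unchanged near $r_c$, and hence so is the coexistence line near the critical point.

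At $R$ the values of $\Psi$, $h$ and $h_x$ are unchanged. Thus $R$ remains the unique unstable photon sphere, with the same $\lambda_c$. But $K(R)$ changes by $\kappa\,h(R)R^{6-N}/4$, and we can choose $\kappa$ to make it negative or zero. Equations~\eqref{eq:l4} and \eqref{eq:lin} hold for any smooth $m$, and they give the two claims.
\end{pf}

\section{Conclusion and Discussion}
\label{sec:concl}

We have determined when the Lyapunov exponent of circular geodesics is an order parameter for RN-qAdS black holes, in all dimensions $D\geq4$ and for null and timelike motion. Whenever either coexisting phase has an unstable circular orbit, the small phase has the strictly larger exponent. This holds along the whole coexistence line, even though $\lambda$ need not be monotonic in the horizon radius.

Near the critical point, $\lambda^4$ depends linearly on the mass to leading order, with a strictly negative slope. If the critical black hole has an unstable orbit, this gives the exponent $1/2$ and the amplitude in Eq.~\eqref{eq:half}. If its orbit is marginal, it gives the exponent $1/8$. If it has no orbit, circular geodesics do not register the transition near the critical point. For every quintessence state parameter, each of these behaviors occurs at positive critical temperature. The thermodynamics is of mean-field type in all three cases, so the exponent $1/8$ is a property of the probe and does not signal a new universality class.

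Our results concern neutral, spinless particles on static backgrounds, and we have not compared $\lambda_s$ with $\lambda_i$. Equations~\eqref{eq:Y}, \eqref{eq:KK} and \eqref{eq:l4} hold for any metric function of the form $[m(r)-\mu]/r^{N-1}$. They can therefore be used to test other matter models, such as nonlinear electrodynamics, directly from the temperature curve. Rotating black holes and spinning particles would need further work.

\end{document}
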